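# Massive MIMO with Non-Ideal Arbitrary Arrays: The Exact Hardware Scaling Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large antenna arrays are affordable only if each antenna branch can use cheap hardware. Björnson, Matthaiou, and Debbah showed that, with $N$ antennas and maximum ratio combining, the uplink rates stay positive when the distortion and receiver noise variances grow as $\sqrt N$, under further restrictions on the phase-drifts. This paper finds the necessary and sufficient condition in the same model, over all codes and receivers. The two variances can grow as $\sqrt{N\min(N,M)}$ and no faster. Here $M$ is the coherence block length $T$ if the antennas share an oscillator, and $M=\min(T,1+1/\delta)$ if they have separate oscillators with phase-drift variance $\delta$. The law follows from a formula that gives the network capacity within a constant factor, uniformly in $N$, $T$, and all hardware parameters. The capacity of a single link is determined within a constant number of bits.

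## I. Introduction

A massive multiple-input multiple-output (MIMO) base station (BS) needs one receiver branch per antenna. Its cost and circuit power therefore depend on how far the quality of each branch can be lowered as the number of antennas $N$ grows.

A first answer, for additive distortions, was given in [2]. Björnson, Matthaiou, and Debbah [1] then treated distortion noise, receiver noise, and phase-drifts jointly. They let the three parameters grow as
$$\kappa^2=\kappa_0^2N^{z_1},\qquad \xi=\xi_0N^{z_2},\qquad \delta=\delta_0(1+z_3\log N),\tag{1}$$
with a fixed block length $T$ and a fixed number of subarrays. Put $z=\max(z_1,z_2)$. Their Corollary 4 shows that maximum ratio combining gives non-vanishing rates if
$$z\le\tfrac12\ \text{ and }\ z_3=0\quad\text{(CLO)},\qquad\quad z+\tfrac12z_3\delta_0d\le\tfrac12\quad\text{(SLOs)}.\tag{2}$$
CLO and SLOs stand for a common and for separate local oscillators, and $d$ is the distance to the nearest pilot. Related analyses cover the downlink [3] and cell-free networks [4]. These laws concern particular transmission schemes, so they do not say what the best scheme can tolerate.

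Capacity results exist for simpler models. Energy detection with large arrays was studied in [5]. For one user without phase-drifts or distortion noise, the scaling exponent of the wideband capacity was found in [6] for fixed $T$ and in [7] for growing $T$. The latter result gives the threshold $\min(N,\sqrt{NT})$ at the level of exponents, and is the closest precursor of the law proved here. For phase noise without fading, the high signal-to-noise ratio (SNR) capacity with a fixed array was analyzed in [8], and the single-antenna capacity was found within a constant gap in [9].

This paper makes the following contributions for the full model of [1]:

- The capacity of one link is determined within an additive constant, for a CLO and for SLOs (Theorem 1).
- The sum capacity and the symmetric capacity of the multi-cell network are determined within a constant factor, for all parameter values (Theorem 2). For long blocks, the leading constant is also found with SLOs, and with a CLO in a single cell (Theorem 3).
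- The exact hardware scaling law follows (Corollary 1). For fixed $T$, the condition $z\le\frac12$ is necessary and sufficient, so the restrictions on $z_3$ in (2) can be dropped. For long blocks, a CLO tolerates more distortion than SLOs.

The lower bounds build on energy detection [5], pilot-based combining [1], [7], and on-off signaling [10], [11]. The upper bounds use the covering approach to mutual information [12], the I-MMSE identity [13], and strong data processing along a Markov chain [14]. Their key step is Lemma 2, which bounds the information lost by quantizing the input.

Section II gives the model, Section III the results, and Section IV their meaning for circuit design. Section V concludes, and the proofs are in the appendices.

*Notation:* Logarithms are natural, and $x^+=\max(x,0)$. Entropy, differential entropy, and relative entropy are $H$, $h$, and $D$. The letter $c$ denotes positive constants that may change between occurrences. They depend only on the number of users and on $\beta_0,\beta_1$ in (5), and never on $N,T,\delta,\kappa,\xi$.

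## II. System Model with Hardware Imperfections

There are $L$ cells, each with $K$ single-antenna user equipments (UEs) and an $N$-antenna BS. We index the $U=LK$ UEs by $u$ and the $LN$ antennas by $n$. The thermal noise variance and the UE power limits are normalized to one. At time $t\in\{1,\dots,T\}$ of a coherence block, the model of [1] reads
$$y_n(t)=e^{\imath\phi_n(t)}\sum_{u}h_{nu}x_u(t)+w_n(t).\tag{3}$$
Its components are as follows.

1. The channels $h_{nu}\sim\mathcal{CN}(0,\beta_{nu})$ are independent, constant within a block, and independent between blocks. Only their statistics are known.
2. The phase-drift $\phi_n(t)$ has independent $\mathcal N(0,\delta)$ increments. With a CLO it is shared by the antennas of a BS. With SLOs it is independent between antennas.
3. Given the channels, the terms $w_n(t)$ are independent, with
$$w_n(t)\sim\mathcal{CN}\Big(0,\ \xi+\kappa^2\sum_uP_u(t)|h_{nu}|^2\Big),\qquad P_u(t)=\mathbb E|x_u(t)|^2\le1,\tag{4}$$
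where $\xi\ge1$ and $\kappa\ge0$.

Let $\mathcal N_u$ be the antennas of the BS that serves UE $u$. The only assumption on the arrays is that, for some $\beta_0,\beta_1>0$ and all $n,u$,
$$\beta_{nu}\le\beta_1,\qquad \frac1N\sum_{n\in\mathcal N_u}\beta_{nu}\ge\beta_0.\tag{5}$$
This includes the subarray model used for (2).

Codes may span many blocks and use shared randomness, but have no feedback. As for the random codebooks in [1], the expectation in (4) is over the messages and this randomness. Let $C_{\rm sum}$ be the supremum of achievable sum rates, and $C_{\rm sym}$ the supremum of rates achievable by all UEs simultaneously. Both are in nats per channel use.

The channels absorb the phase at the start of each block, so the blocks are independent. Write $X$ and $Y$ for all inputs and outputs in one block. Fano's inequality gives $C_{\rm sum}\le\sup I(X;Y)/T$, even if the BSs decode jointly. The lower bounds below use standard random coding across blocks.

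## III. Capacity Analysis

The results are expressed through
$$s=\frac1{\kappa^2+\xi}\le1,\qquad M=\begin{cases}T&\text{for a CLO,}\\ \min(T,1+1/\delta)&\text{for SLOs,}\end{cases}\qquad \Gamma(s)=Ns\min(1,sM).$$
Here $s$ is the order of the SNR per antenna, and $M$ is the number of symbols over which a channel estimate can be accumulated. The factor $\min(1,sM)$ is the quality of that estimate. We write $\Gamma=\Gamma(s)$ and read $1/\delta=\infty$ when $\delta=0$.

### A. Capacity of a Single Link

**Theorem 1.** Let $L=K=1$. The capacity $C$ satisfies $|C-F(s)|\le c$, where
$$F(s)=\frac12\log(1+\Gamma)+\frac{T-1}{2T}\times\begin{cases}\log\big(1+\min(\Gamma,1/\delta)\big)&\text{for a CLO,}\\ \log\big(1+e^{-\delta}\Gamma\big)&\text{for SLOs.}\end{cases}$$

*Proof:* See Appendix B.

The first term is carried by the amplitudes of the symbols, and the second by their phase differences.

### B. Capacity of the Network

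Theorem 1 gives no information when $\Gamma$ is small. It also does not bound the rate of a UE in a network, since the signals of other UEs can help the BS track its oscillators. The next theorem covers both situations.

**Theorem 2.** Define
$$\Lambda=s\sqrt{N\min(N,M+\ell)},\qquad \ell=\log\Big(2+\frac1{s\sqrt N}\Big).$$
For all $N,T\ge1$, $\delta,\kappa\ge0$, and $\xi\ge1$,
$$\tfrac1c\log(1+\Lambda)\le C_{\rm sym}\le C_{\rm sum}\le c\log(1+\Lambda).$$

*Proof:* See Appendix C.

For long blocks, the constant factor can be identified.

**Theorem 3.** (a) With SLOs,
$$\Big(1-\frac UT\Big)\log(1+\Gamma)-c(1+\delta)\sqrt{\log(2+\Gamma)}\le C_{\rm sym}\le\log(1+\Gamma)+c.$$
(b) With a CLO and $L=1$, let $\Phi=(K-\frac12)\log(1+\Gamma)+\frac12\log(1+\min(\Gamma,1/\delta))$. Then
$$\Phi-\frac{K^2}T\log(1+\Gamma)-c\sqrt{\log(2+\Gamma)}\le C_{\rm sum}\le\Phi+c.$$

*Proof:* See Appendix D.

Thus the drift of a CLO costs the whole cell at most one real dimension per symbol, not one per UE.

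### C. The Exact Hardware Scaling Law

**Corollary 1.** Fix $L,K,\beta_0,\beta_1$, and let $T,\delta,\kappa,\xi$ depend on $N$ in any way. All UEs can keep rates bounded away from zero as $N\to\infty$ if and only if
$$\kappa^2+\xi=\begin{cases}\mathcal O\big(\sqrt{N\min(N,T)}\big)&\text{for a CLO,}\\ \mathcal O\big(\sqrt{N\min(N,T,1+1/\delta)}\big)&\text{for SLOs.}\end{cases}\tag{6}$$
If $(\kappa^2+\xi)/\sqrt{N\min(N,M)}$ tends to infinity, then $C_{\rm sum}\to0$. If it tends to zero, then $C_{\rm sym}\to\infty$.

**Corollary 2.** Let $T$ be fixed and let (1) hold with $\kappa_0,\delta_0>0$. For both oscillator types and every $z_3\ge0$, both $C_{\rm sym}$ and $C_{\rm sum}$ are
$$\Theta(\log N)\ \text{ if }z<\tfrac12,\qquad\Theta(1)\ \text{ if }z=\tfrac12,\qquad\Theta\big(N^{1/2-z}\sqrt{\log N}\big)\ \text{ if }z>\tfrac12.$$
If $L=K=1$ and $z<\frac12$, then
$$\lim_{N\to\infty}\frac C{\log N}=\begin{cases}\frac12-z&\text{for a CLO,}\\ \frac12-z+\frac{T-1}T\big(\frac12-z-\frac12z_3\delta_0\big)^+&\text{for SLOs.}\end{cases}$$

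*Proof:* Both corollaries are proved in Appendix E.

The last formula explains (2). Its SLO condition with $d=1$ marks the point where the phases stop contributing to the pre-log. The amplitudes continue to contribute beyond that point.

The upper bounds allow arbitrarily peaky inputs, whereas (6) is achieved with a bounded peak-to-average power ratio. Unbounded peaks are used only where the rates vanish.

*Remark:* An intermediate lemma in the arXiv version of [6] bounds the capacity at $s=N^{-1/2-\alpha}$ by order $N^{-2\alpha}$. Theorem 2 gives the larger order $N^{-\alpha}\sqrt{\log N}$, attained by on-off signaling. The main theorem of [6] is consistent with Theorem 2.

## IV. Using the Scaling Law in Circuit Design

### A. Converters and Amplifiers

In the circuit models of [1, Sec. IV], each analog-to-digital converter dissipates at least a constant times $1/\kappa^2$. Each low noise amplifier dissipates at least a constant times $1/\xi$. The total over the array is therefore at least of order $Ns$. By Corollary 1, non-vanishing rates require a total circuit power of order at least
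$$\max\big(1,\sqrt{N/M}\big).$$
The $\sqrt N$ power scaling of [1] is thus optimal for bounded $M$. If $M\ge N$, the total amplifier power can stay bounded. For converters, the model applies only down to a resolution of one bit.

### B. Oscillators

The table gives the largest exponent $z$ that is compatible with non-vanishing rates.

| Regime | CLO | SLOs |
|---|---|---|
| $T$ fixed, any $\delta$ | $1/2$ | $1/2$ |
| $T=N^\theta$, $\delta$ bounded away from $0$ | $(1+\min(\theta,1))/2$ | $1/2$ |
| $T=N^\theta$, $\delta=N^{-\gamma}$ | $(1+\min(\theta,1))/2$ | $(1+\min(\theta,\gamma,1))/2$ |

The better oscillator type depends on the regime. If $\delta T\le1$ and $\delta\Gamma$ is large, Theorem 1 favors SLOs, in agreement with [1] and [8]. If $T$ and $N$ are much larger than $1+1/\delta$, a CLO tolerates more distortion. A common drift preserves the direction of the channel vector for the whole block, while separate drifts destroy it after about $1+1/\delta$ symbols.

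## V. Conclusion

Condition (6) is the exact hardware scaling law for the uplink model of [1]. It holds for every block length and phase-drift variance, and for all arrays that satisfy (5).

The constants have not been optimized and depend on the number of UEs, so networks in which $K$ grows with $N$ are not covered. The exact multi-user pre-log for fixed $T$ also remains open; Theorem 2 determines it only within a constant factor.

## Appendix A: Useful Lemmas

Densities on the circle are taken relative to the uniform probability measure, and $\operatorname{dist}$ is the distance on the circle. The wrapped $\mathcal N(0,\delta)$ density is $k_\delta(\theta)=\sum_{m\in\mathbb Z}e^{-\delta m^2/2}e^{\imath m\theta}$. Besides Pinsker's inequality, we use four known facts.

- **(F1)** An integer variable with mean absolute value at most $\mu$ has entropy at most $\log(1+\mu)+c$.
- **(F2)** If a real or angular variable $V$ can be estimated from $Y$ with mean squared error (MSE) $\epsilon$, then $I(V;Y)\ge h(V)-\frac12\log(2\pi e\epsilon)$. For complex $V$, the bound is $h(V)-\log(\pi e\epsilon)$.
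- **(F3)** For a square-integrable vector $S$ and independent standard complex Gaussian noise $W$, $\frac{d}{d\gamma}I(S;\sqrt\gamma S+W)$ equals the minimum MSE of $S$ given $\sqrt\gamma S+W$ [13]. This error is non-increasing in $\gamma$, so $I(S;S+W)\ge\mathbb E\|S-\mathbb E[S|S+W]\|^2$.
- **(F4)** A smooth positive density $f$ on the circle satisfies $\int f\log f\le\frac12\int (f')^2/f$ [15]. Along the heat flow $k_\delta*f$, the right side is the rate of decrease of the left side. Hence convolution with $k_\delta$ multiplies $\int f\log f$ by at most $e^{-\delta}$.

**Lemma 1.** Let $\Theta_1$ be a uniform angle, and let $\Theta_t$ have independent $\mathcal N(0,\delta)$ increments. Let $Z_t=e^{\imath\Theta_t}\mu_t+W_t$, with deterministic vectors $\mu_t$ and independent standard complex Gaussian $W_t$. Then
$$I(\Theta_t;Z_1,\dots,Z_T)\le\sum_\tau e^{-\delta|t-\tau|}\|\mu_\tau\|^2.$$

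*Proof:* Given $\Theta_t$, the observations $Z_{<t}$, $Z_t$, and $Z_{>t}$ are independent. Mutual information with $\Theta_t$ is therefore subadditive over these three groups. We have $I(\Theta_t;Z_t)\le\|\mu_t\|^2$. Applying (F4) to the posterior of $\Theta_{t-1}$ gives
$$I(\Theta_t;Z_{<t})\le e^{-\delta}I(\Theta_{t-1};Z_{<t})\le e^{-\delta}\big(I(\Theta_{t-1};Z_{<t-1})+\|\mu_{t-1}\|^2\big).$$
Induction bounds the past. The chain is reversible, so the same argument bounds the future. ∎

All upper bounds use the following reduction. Let $\mathbf h_n=(h_{nu})_u$. By circular symmetry, we may write $\mathbf h_n=e^{\imath\theta_n}\bar{\mathbf h}_n$, where the $\theta_n$ are independent, uniform, and independent of the $\bar{\mathbf h}_n$. Reveal all $\bar{\mathbf h}_n$ to the receiver. This can only increase the mutual information, and we leave the conditioning implicit.

Divide each output by its noise standard deviation. Divide each input by $\sqrt{P_u(t)}$, keeping it zero if $P_u(t)=0$. The channel becomes
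$$y_n(t)=e^{\imath(\theta_n+\phi_n(t))}\boldsymbol\alpha_n(t)^{\mathsf T}\mathbf x(t)+\mathcal{CN}(0,1),\qquad\mathbb E|x_u(t)|^2\le1.\tag{7}$$
The function $v\mapsto v/(\xi+\kappa^2v)$ is increasing, so
$$\|\boldsymbol\alpha_n(t)\|^2\le\frac{\|\mathbf h_n\|^2}{\xi+\kappa^2\|\mathbf h_n\|^2}\le sg_n,\qquad g_n=\max(1,\|\mathbf h_n\|^2),\qquad\mathbb Eg_n^2\le c.$$
Put $\rho=1$ for a CLO and $\rho=e^{-\delta}$ for SLOs. Then $\sum_\tau\rho^{|t-\tau|}\le2M$.

**Lemma 2.** Let $X$ be any input to (7), with or without the power limit. Let $\hat X$ be a function of $X$, and put $\mathbf e(t)=\mathbf x(t)-\hat{\mathbf x}(t)$. Let $Y'$ be the output of (7) for the input $\hat X$ and noise variance $\frac12$. Then
$$I(X;Y)\le I(\hat X;Y')+cN\sum_t\mathbb E\big[s\|\mathbf e(t)\|^2\min(1,sV_t)\big],\tag{8}$$
where $V_t=\sum_\tau\rho^{|t-\tau|}(\|\hat{\mathbf x}(\tau)\|^2+\|\mathbf e(\tau)\|^2)$.

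*Proof:* Split the noise into two independent halves. Then $Y=Y'+Y''$, where $Y''$ is the output for the input $\mathbf e$ with the same phases. Hence
$$I(X;Y)\le I(\hat X;Y')+I(X;Y''|Y').$$
Let $\zeta$ be the collection of drifts for a CLO, and empty for SLOs. Let $P_0$ be the law of the noise in $Y''$. Then
$$I(X;Y''|Y')\le I(X,\zeta;Y''|Y')\le\mathbb E\,D(P_{Y''|Y',X,\zeta}\|P_0).$$
Given $X$ and $\zeta$, the antennas are independent, so this divergence is a sum over antennas.

Fix $X$, $\zeta$, and one antenna, and rescale to unit noise. Its outputs are $e^{\imath\Theta_t}\mu_t'$ and $S_t=e^{\imath\Theta_t}\mu_t''$ plus noise, where
$$|\mu_t'|^2\le2sg_n\|\hat{\mathbf x}(t)\|^2,\qquad|\mu_t''|^2\le2sg_n\|\mathbf e(t)\|^2.$$
The process $\Theta_t$ is as in Lemma 1, with increment variance $0$ for a CLO. Let $m_t=\mathbb E\big|\mathbb E[e^{\imath\Theta_t}|Y',Y'']\big|^2$. Applying (F3) conditionally on $Y'$ gives
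$$\mathbb E\,D(P_{Y''|Y'}\|P_0)=\|\mu''\|^2-I(S;Y''|Y')\le\sum_t|\mu_t''|^2m_t.$$
Pinsker's inequality and Lemma 1 give $m_t\le2I(\Theta_t;Y',Y'')\le4sg_nV_t$. Also $m_t\le1$. This antenna therefore contributes at most $8g_n^2\sum_ts\|\mathbf e(t)\|^2\min(1,sV_t)$. Averaging and summing over $n$ proves (8). ∎

We often use the following special case. Suppose that, for some $a\ge1$, we have $\|\mathbf e(t)\|^2\le ca/(1+\Gamma(as))$ and $\mathbb E\|\hat{\mathbf x}(t)\|^2\le ca$. Then $\mathbb EV_t\le caM$, and Jensen's inequality gives
$$I(X;Y)\le I(\hat X;Y')+cT.\tag{9}$$
Put $\Delta=(1+\Gamma)^{-1/2}$. Round each of the $2UT$ real input coordinates toward zero to a multiple of $\Delta$. Then (9) with $a=1$, together with (F1), yields
$$C_{\rm sum}\le U\log(1+\Gamma)+c.\tag{10}$$

The last lemma handles strong phase-drifts with SLOs.

**Lemma 3.** Let $\delta\ge8$ and $Z_t=\sqrt{a_t}\,e^{\imath\Theta_t}+W_t$. Here $\Theta_1$ is uniform, and the increments $\Theta_t-\Theta_{t-1}\sim\mathcal N(\gamma_t,\delta)$ are independent. Let $P_\gamma$ be the law of $(Z_t)$, and put $b_t=\sum_\tau2^{-|t-\tau|}a_\tau$. Then
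$$D(P_\gamma\|P_{\hat\gamma})\le ce^{-\delta}\sum_{t\ge2}b_t^2\operatorname{dist}(\gamma_t,\hat\gamma_t)^2.$$

*Proof:* The Fourier series shows that $|k_\delta-1|$ and $|k_\delta'|$ are at most $\epsilon=3e^{-\delta/2}\le\frac1{16}$.

Under $P_\gamma$, let $q_t$ and $\pi_t$ be the densities of $\Theta_t$ given $Z_{<t}$ and $Z_{\le t}$. Define $\hat q_t$ and $\hat\pi_t$ in the same way under $P_{\hat\gamma}$. Put $d_t=\|q_t-\hat q_t\|_\infty$, so that $d_1=0$. Both $q_t$ and $\hat q_t$ are at least $1-\epsilon$.

Let $f_t$ be the posterior of $\Theta_t$ given $Z_t$ alone. Then $\pi_t\propto q_tf_t$ and $\hat\pi_t\propto\hat q_tf_t$, so $\|\pi_t-\hat\pi_t\|_1\le2d_t/(1-\epsilon)$. Writing $k^\gamma=k_\delta(\cdot-\gamma)$, we have
$$q_t-\hat q_t=(k^{\gamma_t}-k^{\hat\gamma_t})*(\pi_{t-1}-1)+(k^{\hat\gamma_t}-1)*(\pi_{t-1}-\hat\pi_{t-1}).$$
Hence $d_t\le\epsilon\operatorname{dist}(\gamma_t,\hat\gamma_t)\|\pi_{t-1}-1\|_1+\frac14d_{t-1}$.

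Lemma 1 applies after the known shifts $\gamma_t$ are removed. With Pinsker's inequality, it gives $\mathbb E\|\pi_{t-1}-1\|_1^2\le2b_{t-1}\le4b_t$ under $P_\gamma$. Therefore
$$\mathbb Ed_t^2\le8\epsilon^2\operatorname{dist}(\gamma_t,\hat\gamma_t)^2b_t+\tfrac18\mathbb Ed_{t-1}^2.\tag{11}$$

Let $p_t$ be the marginal density of $Z_t$. Its two conditional densities given $Z_{<t}$ are $p_t\int q_tf_t$ and $p_t\int\hat q_tf_t$. Note that $\int(q_t-\hat q_t)f_t=\int(q_t-\hat q_t)(f_t-1)$. The relative entropy between the two conditional densities is at most their $\chi^2$-divergence, which is at most
$$\frac{d_t^2}{1-\epsilon}\int p_t(y)\,\|f_t(\cdot|y)-1\|_1^2\,dy\le\frac{2a_td_t^2}{1-\epsilon}.$$
The chain rule now gives $D(P_\gamma\|P_{\hat\gamma})\le c\sum_ta_t\mathbb Ed_t^2$. Iterate (11) and use $\sum_{t\ge\tau}8^{-(t-\tau)}a_t\le b_\tau$. ∎

## Appendix B: Proof of Theorem 1

### Upper bound

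Write the input of (7) as $x_t=r_te^{\imath\psi_t}$. A common rotation of the block does not change the output law, so we may take $\psi_1=0$. Let $\hat r_t=\Delta\lfloor r_t/\Delta\rfloor$. By (F1), $H(\hat r)\le\frac T2\log(1+\Gamma)+cT$.

*Weak drifts.* For $t\ge2$, round $\psi_t$ to the nearest of $\lceil(1+\hat r_t)/\Delta\rceil$ equally spaced angles. The error in $x_t$ is at most $(1+\pi)\Delta$. By (9) and Jensen's inequality,
$$I(X;Y)\le H(\hat X)+cT\le(T-\tfrac12)\log(1+\Gamma)+cT.$$
This settles a CLO with $\delta\Gamma\le1$, and SLOs with $\delta<8$.

*A CLO with $\delta\Gamma>1$.* For later use, we allow $K$ UEs in one cell. Write $\mathbf x(t)=e^{\imath\psi_t}\mathbf v(t)$, where an entry of $\mathbf v(t)$ of largest modulus is real and non-negative. Given the position of that entry, $\mathbf v(t)$ has $2K-1$ real coordinates. Round them toward zero to multiples of $\Delta$, and set $\hat{\mathbf x}(t)=e^{\imath\psi_t}\hat{\mathbf v}(t)$. By (F1) and Jensen's inequality,
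$$H(\hat{\mathbf v}(t))\le(K-\tfrac12)\log(1+\Gamma)+c.$$
The angles $\theta_n$ absorb $\psi_1+\phi(1)$. Given $\hat{\mathbf v}$, the output $Y'$ therefore depends on $\psi$ only through the $T-1$ increments of $\psi_t+\phi(t)$ modulo $2\pi$. Comparing their conditional law with the uniform law gives
$$I(\psi;Y'|\hat{\mathbf v})\le(T-1)\log\max k_\delta\le(T-1)\log(1+\sqrt{2\pi/\delta}).$$
By (9),
$$I(X;Y)\le T(K-\tfrac12)\log(1+\Gamma)+\tfrac{T-1}2\log(1+1/\delta)+cT.\tag{12}$$
For $K=1$, this is the required bound.

*SLOs with $\delta\ge8$.* Use (9) with $\hat x_t=\hat r_te^{\imath\psi_t}$. Put $\gamma_t=\psi_t-\psi_{t-1}$ and $R_t=\sum_\tau2^{-|t-\tau|}\hat r_\tau^2$, so that $\mathbb ER_t\le3$. Let $\hat\gamma_t$ be the nearest of $J_t=1+\lceil R_t\sqrt{e^{-\delta}\Gamma}\rceil$ equally spaced angles. Then
$$I(\hat X;Y')\le H(\hat r)+H(\hat\gamma|\hat r)+\mathbb E\,D(P_{Y'|\hat r,\gamma}\|P_{Y'|\hat r,\hat\gamma}),$$
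where the last law is the output law when the increments are $\hat\gamma$.

Jensen's inequality bounds the second term by $\frac{T-1}2\log(1+e^{-\delta}\Gamma)+cT$. For the third term, apply Lemma 3 at each antenna, with $b_t\le2sg_nR_t$. Since $Ns^2\le\Gamma$, that term is at most
$$ce^{-\delta}Ns^2\sum_t\mathbb E[R_t^2/J_t^2]\le cT.$$
This completes the upper bound.

### Lower bound

Let $\mathcal Q$ be the law with uniform phase and an independent squared modulus that is uniform on $[\frac12,\frac32]$. We prove a statement that is also needed in Appendix C. Let $1\le a\le1/s$ and $s'=as$. Suppose that one UE sends $\sqrt a\,x_t$ with independent $x_t\sim\mathcal Q$, while the noise (4) has $P(t)=1$ and the other UEs are silent. We claim that
$$I(X;Y)/T\ge F(s')-c.\tag{13}$$
Theorem 1 is the case $a=1$.

Use only the serving BS, and put $\Gamma'=\Gamma(s')$ and $\beta=\sum_n\beta_n\ge\beta_0N$. After scaling by $\sqrt s$, the output is
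$$y_n(t)=\sqrt{s'}e^{\imath\phi_n(t)}h_nx_t+w_n(t),$$
where the noise variance given $h_n$ is at most $1+|h_n|^2$.

*SLOs.* Given $X$, the antennas are independent. We use two estimators.

First, $\sum_n|y_n(t)|^2$ has conditional mean $s'\beta|x_t|^2$ plus a known constant, and variance at most $cN$. It thus estimates $|x_t|^2$ with MSE at most $c/(Ns'^2)$.

Second, let $\mathcal S$ be a set of $m$ other times whose symbols are known. Define
$$\hat h_n=\frac1m\sum_{\tau\in\mathcal S}\frac{y_n(\tau)}{x_\tau},\qquad\eta=\frac1m\sum_{\tau\in\mathcal S}e^{-\delta|t-\tau|/2},\qquad\tilde x_t=\frac{\sum_n\hat h_n^*y_n(t)}{s'\beta\eta}.$$
Given $X$, the estimate $\tilde x_t$ is unbiased. Conditioning further on the channels and drifts shows that $\mathbb E|\hat h_ny_n(t)|^2\le c(s'+1/m)$. Hence
$$\mathbb E|\tilde x_t-x_t|^2\le\frac c{\eta^2Ns'\min(1,s'm)}.\tag{14}$$

For $t\ge2$, let $\mathcal S$ consist of the $m=\min(t-1,\lfloor M\rfloor)$ preceding times. Then $\eta^2\ge e^{-\delta-1}$ and $m/M\ge\vartheta_t:=(t-1)/(2T)$. So (14) is at most $ce^\delta/(\vartheta_t\Gamma')$. The angular error is at most $\pi|\tilde x_t-x_t|/|x_t|$. By (F2) and the non-negativity of mutual information,
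$$I\big(\arg x_t;Y\,\big|\,|x_t|,x_{<t}\big)\ge\tfrac12\log(1+e^{-\delta}\Gamma')+\tfrac12\log\vartheta_t-c.$$
In the same way,
$$I(|x_t|^2;Y|x_{<t})\ge\tfrac12\log(1+\Gamma')+\tfrac12\log\vartheta_t-c.$$
For $\delta\le1$, this follows from the estimate $|\tilde x_t|^2$ clipped to $[\frac12,\frac32]$. For $\delta>1$, it follows from the first estimator, because $M\le2$ and so $Ns'^2\ge\Gamma'/2$.

For $t=1$, the first estimator gives at least $\frac12\log(1+\Gamma')-\frac12\log T-c$, since $Ns'^2\ge\Gamma'/T$. Summing by the chain rule and using $\sum_{t\ge2}\log\vartheta_t\ge-2T$ proves (13).

*A CLO.* Take $\phi(1)=0$ and let $X^\phi=(e^{\imath\phi(t)}x_t)_t$. Then $X\to X^\phi\to Y$ is a Markov chain, so
$$I(X;Y)=I(X^\phi;Y)-I(X^\phi;Y|X).\tag{15}$$
The input $X^\phi$ has the same law as $X$ and passes through a channel without drifts. The SLO result with $\delta=0$ gives
$$I(X^\phi;Y)\ge(T-\tfrac12)\log(1+\Gamma')-cT.$$

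To bound the last term in (15), fix $X$. Round each $\phi(t)$ modulo $2\pi$ to the nearest of $J=\lceil\sqrt{1+\Gamma'}\rceil$ equally spaced angles. The squared error in the transmitted symbol is at most $ca/(1+\Gamma')$, so (9) applies to the drift-free channel.

Put $\delta_1=\min(\delta,1)$. Consecutive grid indices differ, modulo $J$, by an integer of mean absolute value at most $1+J\sqrt{\delta_1}/2$. By (F1),
$$I(X^\phi;Y|X)\le\tfrac{T-1}2\log(1+\delta_1\Gamma')+cT.\tag{16}$$
Finally,
$$\frac{1+\Gamma'}{1+\delta_1\Gamma'}\ge\frac{1+\min(\Gamma',1/\delta)}4.\tag{17}$$
Together, (15)–(17) prove (13). ∎

## Appendix C: Proof of Theorem 2

### Upper bound

We have $\Lambda=\min(Ns,\,s\sqrt{N(M+\ell)})\ge\min(\Gamma,\sqrt\Gamma)$, so $1+\Gamma\le(1+\Lambda)^2$. If $\Lambda\ge1/(4U)$, the bound therefore follows from (10).

Suppose that $\Lambda<1/(4U)$. It suffices to show $C_{\rm sum}\le c\Lambda$. Taking $\hat X=0$ in (8) gives $C_{\rm sum}\le cNs$. We may thus assume that $\Lambda=s\sqrt{N(M+\ell)}$. Put
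$$a=\frac{M+\ell}{M\Lambda}>4U.$$

Divide the block into at most $2T/M$ consecutive intervals of length $\lceil M\rceil$, the last one possibly shorter. Call an interval *active* if its energy $E=\sum\|\mathbf x(t)\|^2$ exceeds $aM$. On inactive intervals, set $\hat{\mathbf x}=0$. On active intervals, round each real coordinate toward zero to a multiple of $\sqrt a$.

The error energy in every interval is at most $caM$. Either there is only one interval, or $\rho^M\le e^{-1}$. In both cases,
$$\sum_t\rho^{|t-\tau|}\|\mathbf e(t)\|^2\le caM\quad\text{for every }\tau.$$
Also $\|\hat{\mathbf x}(\tau)\|^2+\|\mathbf e(\tau)\|^2\le2\|\mathbf x(\tau)\|^2$. The last term of (8) is therefore at most $cNs^2aMT=c\Lambda T$.

An interval is active with probability at most $2U/a\le\frac12$, so its indicator has entropy at most $c(\log a)/a$. On an active interval, encode each integer coordinate $j$ using the probability mass function proportional to $e^{-j^2}$. The code length is at most $E/a+cM\le cE/a$. Hence
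$$I(\hat X;Y')\le H(\hat X)\le cT\,\frac{M+\log a}{Ma}=c\Lambda T\,\frac{M+\log a}{M+\ell}.$$
Since $a\le\sqrt{1+\ell}\,e^\ell$, we have $\log a\le2\ell$. This proves $C_{\rm sum}\le c\Lambda$.

### Lower bound

Let the UEs take turns, one block at a time. A silent UE causes neither interference nor distortion. This loses a factor $U$, so it suffices to bound the capacity $C_u$ of one UE transmitting alone. Put
$$\Lambda_0=s\sqrt{N\min(N,M)},\qquad J=\min(N,\ell),\qquad\Lambda_1=s\sqrt{NJ}.$$
Then $\Lambda\le\Lambda_0+\Lambda_1$.

*On-off blocks.* Use the input of (13) with probability $1/a$, and send zeros otherwise. This input has $P(t)=1$. Conditioning on whether the block is used gives
$$C_u\ge\frac1a\Big(\frac12\log(1+\Gamma(as))-c\Big).$$
Fix a constant $\Gamma_0\ge1$ such that the bracket is at least $\frac14\log(1+\Gamma(as))$ whenever $\Gamma(as)\ge\Gamma_0$.

If $\Gamma\ge\Gamma_0$, take $a=1$ and note that $\Lambda_0\le\Gamma$. If $\Gamma<\Gamma_0\le N$, there is an $a\in(1,1/s]$ with $\Gamma(as)=\Gamma_0$, because $\Gamma(1)=N$. This choice satisfies $a\le\Gamma_0/\Lambda_0$. In both cases,
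$$C_u\ge\tfrac1c\log(1+\Lambda_0)\qquad\text{if }N\ge\Gamma_0.\tag{18}$$

*On-off symbols.* Let the symbols be independent, equal to $\sqrt b$ with probability $q=1/b$ and zero otherwise. Assume $b\ge2$ and $sb\le2$. Let $P_{\rm on}$ and $P_{\rm off}$ be the laws of the outputs at one time, and let $P_{\rm mix}$ be their mixture. Then
$$C_u\ge qD(P_{\rm on}\|P_{\rm mix}).$$
Under both $P_{\rm on}$ and $P_{\rm off}$, the antennas are independent for either oscillator type, by circular symmetry.

With $v=\xi+\kappa^2|h_n|^2$, the unscaled output satisfies
$$\mathbb E\big[e^{-s|y_n|^2}\,\big|\,h_n,x\big]=\frac1{1+sv}\exp\Big(-\frac{s|h_nx|^2}{1+sv}\Big).$$
Use $1\le1+sv\le2+|h_n|^2$ and $1-e^{-w}\ge w/(1+w)$. The mean of $e^{-s|y_n|^2}$ under $P_{\rm off}$ then exceeds its mean under $P_{\rm on}$ by at least
$$sb\,\mathbb E\frac{|h_n|^2}{(2+|h_n|^2)^2(1+2|h_n|^2)}\ge\frac{sb\beta_n}c.\tag{19}$$

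First take $b=2/s$ and an antenna with $\beta_n\ge\beta_0$. By (19), $P_{\rm on}$ and $P_{\rm off}$ are at total variation distance at least $1/c$. Pinsker's inequality gives $C_u\ge s/c$. This proves the theorem when $N<\Gamma_0$, since then $\Lambda\le\Gamma_0s$.

Next suppose that $J\ge J_0$, for a sufficiently large constant $J_0$. Take $b=\sqrt{J/N}/s$. Then $sb\le1$ and $b\ge e^\ell-2\ge e^{J/2}$. Compare $\sum_ne^{-s|y_n|^2}$ with the midpoint of its two means. By (19) and Hoeffding's inequality, both error probabilities are at most $e^{-N(sb)^2/c}=e^{-J/c}$. Data processing gives
$$D(P_{\rm on}\|P_{\rm mix})\ge(1-e^{-J/c})\log\frac1{q+e^{-J/c}}-\log2.$$
For $J_0$ large enough, this is at least a constant times $J$. Since $qJ=\Lambda_1$, we obtain $C_u\ge\Lambda_1/c$.

If instead $J<J_0$, then $\Lambda_1\le\sqrt{J_0}\Lambda_0$. In either case, combining with (18) gives $C_u\ge\frac1c\log(1+\Lambda)$. ∎

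## Appendix D: Proof of Theorem 3

The upper bounds follow from (10) and (12). For the lower bounds, put $Q_0=\lceil\sqrt{\log(2+\Gamma)}\rceil$ and $Q=\min(T,Q_0)$. The claims are trivial if $Q\le U$, so assume $Q>U$.

At times $t\equiv u\pmod Q$, only UE $u$ transmits, and it sends a unit-modulus pilot with an independent uniform phase. At all other times, every UE sends independent symbols from $\mathcal Q$. The fraction of data times is at least $1-U/T-U/Q_0$.

(a) Let the pilots be known through shared randomness. The times within distance $M+Q$ of a data time $t$ form an interval containing at least $\max(M,Q)$ elements. This interval contains $m\ge M/(2Q)$ pilots of UE $u$. Use them as the set $\mathcal S$ in (14), with $s'=s$.

The estimator remains unbiased, because $\mathbb E[h_{nu}^*h_{nv}]=0$ for $v\ne u$. The other UEs change only the constant in the variance bound. Since $\eta^2\ge e^{-1-\delta(Q+1)}$, the MSE is at most $cQe^{\delta(Q+1)}/\Gamma$. By (F2), each data symbol contributes at least
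$$\log(1+\Gamma)-\log Q-\delta(Q+1)-c.$$
The data symbols are independent, so these contributions add. Multiplying by the data fraction and using $\log(1+\Gamma)\le Q_0^2$ proves (a).

(b) Treat the pilots as part of $X$. The UEs' inputs are independent, so $I(X;Y)/T$ is an achievable sum rate. The rotated input $X^\phi$ has the same law as $X$, and (15) holds. Conditioning on the pilot entries of $X^\phi$ and applying the argument of (a) with $\delta=0$ gives
$$I(X^\phi;Y)/T\ge K(1-K/T)\log(1+\Gamma)-c\sqrt{\log(2+\Gamma)}.$$
The proof of (16) applies unchanged to these bounded, non-zero input vectors. Combining (15)–(17) proves (b). ∎

## Appendix E: Proof of Corollaries 1 and 2

The function $x\sqrt{\log(2+1/x)}$ is increasing, and $s\sqrt N\le\Lambda_0$. Hence
$$\Lambda_0\le\Lambda\le\Lambda_0\Big(1+\sqrt{\log(2+1/\Lambda_0)}\Big).$$
So $\Lambda$ tends to zero, stays bounded away from zero, or tends to infinity exactly when $\Lambda_0$ does. Since $\Lambda_0=\sqrt{N\min(N,M)}/(\kappa^2+\xi)$, Theorem 2 gives Corollary 1. Under (6), the boost $a$ used for (18) is bounded, which gives the bounded peak-to-average power ratio.

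In Corollary 2, $M$ is bounded and $s=\Theta(N^{-z})$. Moreover, $\ell=\Theta(1)$ if $z\le\frac12$, and $\ell=\Theta(\log N)$ otherwise. Theorem 2 gives the three orders. The limit follows from Theorem 1, with $\Gamma=\Theta(N^{1-2z})$, $e^{-\delta}=\Theta(N^{-z_3\delta_0})$, and $1/\delta\le1/\delta_0$. ∎
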